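# Convex trace functions by a partition of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Pedersen proved that $(x_1,\dots,x_n)\mapsto\tau(f(x_1,\dots,x_n))$ is convex when $f$ is convex, $\tau$ is a trace on a $C^*$-algebra, and the variables range over mutually commuting subalgebras. We prove this in a few lines from the affine minorants of $f$ and a finite partition of unity. The argument uses no measure theory, conditional expectations or von Neumann algebras, and it treats finite and unbounded traces together. We then obtain their theorem on $\ell$-convex trace functions as a special case with one more variable.

**1. Introduction.** Entropy and free energy are traces of functions of self-adjoint operators, and much of their usefulness comes from convexity. For one variable, the convexity of $x\mapsto\operatorname{Tr}f(x)$ goes back to von Neumann [8], and Petz [12] extended it to traces on von Neumann algebras. Functions of several commuting variables were treated by Hansen [3] for matrices and by Pedersen [11] for $C^*$-algebras, in both cases by computing Fréchet differentials.

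Lieb and Pedersen [7] replaced these computations by a variational argument. They construct a conditional expectation onto an $L^\infty$-space from the Riesz and Radon–Nikodym theorems, pass to a von Neumann algebra by the GNS construction, and approximate there by elements with finite spectrum. The shortest earlier proof known to us is that of Hansen and Pedersen [4, Theorem 7]. It avoids the von Neumann algebra but keeps the conditional expectation, which it represents by a family of probability measures defined almost everywhere.

The matrix case suggests that none of this is needed. Let $x$ and $y$ be tuples as in Theorem 2 below, and put
$$z=\lambda x+(1-\lambda)y,\qquad b=\lambda f(x)+(1-\lambda)f(y).$$
The operator inequality $f(z)\le b$ is false in general. But if $a$ is affine and $a\le f$, then
$$a(z)=\lambda a(x)+(1-\lambda)a(y)\le b. \tag{1}$$
Let $(\xi_k)$ be an orthonormal basis of joint eigenvectors for $z$, and suppose that $a_k\le f$ is affine and touches $f$ at the $k$-th joint eigenvalue. Then
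$$\operatorname{Tr}f(z)=\sum_k(a_k(z)\xi_k\,|\,\xi_k)\le\sum_k(b\xi_k\,|\,\xi_k)=\operatorname{Tr}b. \tag{2}$$
The inequality in (2) uses only that the projections onto the $\xi_k$ are positive and add up to $\mathbf 1$. A continuous partition of unity has these two properties as well, and it is available in every unital $C^*$-algebra.

Both ingredients have a history. Antezana, Massey and Stojanoff [1, Section 3.2] use (1), for positive unital maps, to prove Jensen's inequality when $z$ and $b$ commute. To reach traces they return to the Radon–Nikodym construction. Fang, He and Huang [2] likewise combine affine minorants with a conditional expectation, for one unbounded variable. The estimate in (2), with arbitrary positive weights adding up to $\mathbf 1$, is the easy half of the duality in quantum detection theory [6, 13]. Our contribution is to join the two by a partition of unity, so that the conditional expectation disappears.

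Throughout, $A_1,\dots,A_n$ are mutually commuting $C^*$-subalgebras of a $C^*$-algebra $A$, and $I=I_1\times\dots\times I_n$ is a cube, that is, a product of real intervals. We write $X$ for the convex set of tuples $x=(x_1,\dots,x_n)$ with $x_i\in A_i$ self-adjoint and $\operatorname{sp}(x_i)\subset I_i$. The main theorem of [7] is the following.

**2. Theorem (Convexity).** *Let $f\colon I\to\mathbb R$ be continuous and convex, and let $\tau$ be a trace on $A$. Suppose either that $\tau$ is finite, or that $\tau$ is lower semicontinuous and $f\ge0$. Then*
$$\tau\big(f(\lambda x+(1-\lambda)y)\big)\le\lambda\,\tau(f(x))+(1-\lambda)\,\tau(f(y)) \tag{3}$$
*for all $x,y\in X$ and $0<\lambda<1$. In the second case the terms may be infinite.*

In [7] the trace is also assumed to be densely defined, which we shall not need. The second theorem of that paper extends the log-convexity of $\operatorname{Tr}\exp(x)$ to other pairs of mutually inverse functions.

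**3. Theorem ($\ell$-Convexity).** *Let $e$ and $\ell=e^{-1}$ be as in section 6, with $\ell'/\ell''$ convex. Let $f$ be a continuous function on $I$ such that $\ell\circ f$ is convex. Suppose either that $\tau$ is a tracial state, or that $\tau$ is a lower semicontinuous trace, $f\ge0$ and $\ell'/\ell''$ is homogeneous. Then $x\mapsto\ell(\tau(f(x)))$ is convex on $X$.*

Section 4 fixes conventions, and section 5 contains the whole proof of Theorem 2. In sections 6 and 7 we deduce Theorem 3 from it.

**4. Traces and Functional Calculus.** A trace is an additive, positively homogeneous map $\tau\colon A_+\to[0,\infty]$ with $\tau(w^*w)=\tau(ww^*)$ for all $w\in A$. Additivity makes it monotone. A finite trace extends to a positive linear functional, so it is norm continuous and in particular lower semicontinuous.

We take $A$ to be unital. Otherwise we adjoin a unit, as is necessary in any case to define $f(x)$ when $f(0)\neq0$. A finite trace is then extended by $\tau(\mathbf 1)=\|\tau\|$, and any other lower semicontinuous trace by the value $\infty$ outside $A$.

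Let $K=K_1\times\dots\times K_n$ be a compact cube, and let $z$ be a tuple of commuting self-adjoint elements with $\operatorname{sp}(z_i)\subset K_i$. Gelfand theory gives a unital $*$-homomorphism $h\mapsto h(z)$ from $C(K)$ to $A$ that sends the coordinate functions to the $z_i$. It preserves order.

A *minorant* of a continuous convex function $f$ on $K$ will mean an affine function $a$ with $a\le f$ on $K$. For $p\in K$ and $\varepsilon>0$ there is a minorant with $a(p)>f(p)-\varepsilon$. Indeed, a hyperplane strictly separating $(p,f(p)-\varepsilon)$ from the closed convex epigraph of $f$ cannot be vertical, and so it is the graph of such a function.

**5. Lemma.** *Let $K$ and $z$ be as in section 4, let $f\ge0$ be continuous and convex on $K$, and let $\tau$ be a lower semicontinuous trace. If $b\in A_+$ satisfies $a(z)\le b$ for every minorant $a$ of $f$, then $\tau(f(z))\le\tau(b)$.*

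*Proof.* Fix $\varepsilon>0$ and put $f_\varepsilon=\max(f-\varepsilon,0)$. Each $p\in K$ has a neighbourhood on which some minorant $a$ of $f$ satisfies $a\ge f_\varepsilon$. If $f(p)<\varepsilon$, take $a=0$. Otherwise take $a$ with $a(p)>f(p)-\varepsilon\ge0$.

Cover $K$ by finitely many such neighbourhoods, with minorants $a_1,\dots,a_m$, and let $h_1,\dots,h_m$ be a subordinate continuous partition of unity. Then $f_\varepsilon\le\sum h_ka_k$ on $K$. The elements $c_k=h_k^{1/2}(z)$ therefore satisfy $\sum c_k^2=\mathbf 1$ and
$$0\le f_\varepsilon(z)\le\sum_kc_k\,a_k(z)\,c_k\le\sum_kc_k\,b\,c_k.$$
Consequently
$$\tau(f_\varepsilon(z))\le\sum_k\tau(c_kbc_k)=\sum_k\tau(b^{1/2}c_k^2\,b^{1/2})=\tau(b).$$
Since $\|f(z)-f_\varepsilon(z)\|\le\varepsilon$, lower semicontinuity finishes the proof. $\square$

*Proof of Theorem 2.* Choose a compact cube $K\subset I$ whose $i$-th side contains the spectra of $x_i$ and $y_i$, hence also that of $z_i=\lambda x_i+(1-\lambda)y_i$. If $\tau$ is finite, adding a constant to $f$ changes both sides of (3) equally, so in either case we may assume $f\ge0$ on $K$. By (1), Lemma 5 applies to $b=\lambda f(x)+(1-\lambda)f(y)$, and its conclusion is (3). $\square$

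**6. $\ell$-Convexity.** Let $e$ be a continuous, strictly increasing, convex function on an interval $J$, with inverse $\ell$. As in [7], we assume that $e$ is $C^2$ with $e''>0$ on the interior $J^\circ$, so that $\ell'/\ell''$ is defined on $e(J^\circ)$. Put $\varphi=-\ell'/\ell''$. Differentiating $\ell(e(u))=u$ twice gives
$$\varphi(e(u))=e'(u)^2/e''(u)>0.$$
The hypothesis of Theorem 3 says that $\varphi$ is concave. Homogeneity means that $e(J^\circ)$ is a half-axis on which $\varphi(t)=t/\kappa$ for a constant $\kappa$. Values of $\ell$ at $0$ and $\infty$ are then understood as limits.

The number $\ell(\tau(f(x)))$ is an operator version of a quasi-arithmetic mean, and the convexity of such means is a classical subject [5, Section 3.16]. The next lemma and its use for scalar means are known; see Páles and Pasteczka [9, 10]. We include a proof.

**7. Lemma.** *If $\varphi$ is concave, then*
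$$D(s,u)=\frac{e(s)-e(u)}{e'(u)}$$
*is jointly convex on $J\times J^\circ$.*

*Proof.* By continuity it suffices to work in $J^\circ\times J^\circ$. Restrict $D$ to a segment $(s,u)=(s_0+\alpha r,\,u_0+\beta r)$ and write $t=e(u)$. Then
$$\frac{dD}{dr}=\alpha\,\frac{e'(s)}{e'(u)}-\beta-\beta\,\frac{e(s)-t}{\varphi(t)}.$$
The concave function $\varphi$ is locally Lipschitz, and it is differentiable outside a countable set. So $dD/dr$ is locally Lipschitz, and for almost every $r$
$$\frac{d^2D}{dr^2}=\alpha^2\frac{e''(s)}{e'(u)}-2\alpha\beta\,\frac{e'(s)}{\varphi(t)}+\beta^2\frac{e'(u)}{\varphi(t)^2}\Big[\varphi(t)+\varphi'(t)\big(e(s)-t\big)\Big],$$
the last two terms being absent if $\beta=0$. By concavity, the bracket is at least $\varphi(e(s))=e'(s)^2/e''(s)$. Hence
$$\frac{d^2D}{dr^2}\ge\frac{e''(s)}{e'(u)}\left(\alpha-\beta\,\frac{e'(s)e'(u)}{e''(s)\varphi(t)}\right)^2\ge0,$$
and $dD/dr$ is nondecreasing. $\square$

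*Proof of Theorem 3.* Put $g=\ell\circ f$ and $M(x)=\ell(\tau(f(x)))$, and let $x,y,z,\lambda,K$ be as in the proof of Theorem 2. Since $D$ is convex and increases in its first variable, the continuous function
$$F(p,v)=D(g(p),v)=\frac{f(p)-e(v)}{e'(v)}$$
is convex on the cube $I\times J^\circ$. We shall apply Theorem 2 in $n+1$ variables, with $A_{n+1}=\mathbb C\mathbf 1$, to tuples $(x,u_0\mathbf 1)$ and $(y,u_1\mathbf 1)$. Write $u=\lambda u_0+(1-\lambda)u_1$.

*Tracial states.* Suppose first that $g$ takes its values in $J^\circ$. Then we may choose $u_0=M(x)$ and $u_1=M(y)$, and Theorem 2 for $F$ gives
$$\frac{\tau(f(z))-e(u)}{e'(u)}\le\lambda\,\frac{\tau(f(x))-e(u_0)}{e'(u_0)}+(1-\lambda)\,\frac{\tau(f(y))-e(u_1)}{e'(u_1)}=0.$$
Thus $M(z)\le u$, as required. In general, replace $g$ by $(1-\delta)g+\delta s_0$ with $s_0\in J^\circ$ and let $\delta\downarrow0$. The corresponding functions $f$ converge uniformly on $K$, so the inequality passes to the limit.

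*The homogeneous case.* If $e(J^\circ)$ is the negative half-axis, then $f=0$ and there is nothing to prove. So let $e(J^\circ)=(0,\infty)$. Then $\kappa>0$, and $\ell'(t)$ is a positive multiple of $t^{-\kappa}$. The function $\rho=e/e'$ has constant derivative $1-\kappa$, so it is affine. Therefore
$$G(p,v)=F(p,v)+\rho(v)=f(p)/e'(v)$$
is convex and nonnegative.

Suppose that $\tau(f(x))$ and $\tau(f(y))$ are finite, and take any $u_0>M(x)$ and $u_1>M(y)$ in $J^\circ$. Theorem 2 for $G$ gives
$$\frac{\tau(f(z))}{e'(u)}\le\lambda\rho(u_0)+(1-\lambda)\rho(u_1)=\frac{e(u)}{e'(u)}.$$
Again $M(z)\le u$, and we let $u_0\downarrow M(x)$ and $u_1\downarrow M(y)$.

Suppose finally that one of these two traces is infinite. If $f$ has a zero, then $\ell(0)$ is finite, so $\kappa<1$ and $\ell(\infty)=\infty$, and the inequality is trivial. If $f$ has no zero, it lies between two positive constants on $K$. Then $\tau(\mathbf 1)=\infty$, all three traces are infinite, and equality holds. $\square$

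**8. Remarks.** The subalgebras $A_i$ serve only to ensure that each of $x$, $y$ and $z$ is a commuting tuple. So (3) holds for any three such tuples with spectra in $I$ and $z=\lambda x+(1-\lambda)y$, as was first shown in [4].

More generally, let $\Psi\colon C(K)\to A$ be a unital positive linear map such that the images $z_i$ of the coordinate functions commute. Every minorant $a$ of $f$ satisfies $a(z)=\Psi(a)\le\Psi(f)$. Lemma 5 therefore also gives Jensen's trace inequality $\tau(f(z))\le\tau(\Psi(f))$, cf. [1, 4], under either hypothesis of Theorem 2.
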